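# Stability of anti-dark and Mexican-hat solitons and their resonant interactions in the Sasa-Satsuma equation on the continuous wave background

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this letter, we decide the nonlinear stability of the $N$-th iterated soliton solutions of the focusing Sasa-Satsuma equation on a continuous wave (CW) background, for every $N$. Such a solution is stable in the uniform norm, over infinite distance and under small localized complex perturbations, if and only if no outgoing combined dark-bright soliton has a peak power above twice that of the background. In particular, all anti-dark (AD) and Mexican-hat (MH) solitons are stable, resonant fission is stable, and resonant fusion is unstable. The main step is a uniform bound for perturbations of the CW itself, obtained from a positive matrix spectral measure. In addition, we give the asymptotic solitons for arbitrary $N$ and a parity rule for the conversion between AD and MH solitons.

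*Introduction.* — A femtosecond pulse in a single-mode fiber is subject to third-order dispersion, self-steepening and Raman scattering. One integrable model containing all three effects is the Sasa-Satsuma equation (SSE) [1]

$$
iu_z+\tfrac12u_{tt}+|u|^2u+i\varepsilon\left[u_{ttt}+6(|u|^2u)_t-3u(|u|^2)_t\right]=0,\qquad \varepsilon>0. \tag{1}
$$

On a CW background it carries combined dark-bright solitons [2], breathers and rogue waves [3], and rational W-shaped solitons [4].

Xu, Li and Li [5] applied the Darboux transformation (DT) of Ref. [6] to a CW and found the AD and MH solitons. They described the interactions for $N=1,2$, observed that an AD soliton may turn into an MH one, and asked for a finer classification. Their evidence for stability was numerical: the AD soliton survived 60 dispersion lengths, while the MH soliton showed some radiation. For the stability of the combined solitons they referred to Ref. [2].

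Later work has supplied higher-order solutions [7], an inverse scattering transform with nonzero boundary conditions [8], and solitons of coupled systems [9]. The rigorous stability results known to us concern either the zero background [10,11] or real fields, for which the SSE reduces to the Gardner equation [12]. Complex perturbations of a CW are harder, because the integral of the field, which helps to control the real problem, is no longer conserved.

In this letter, we classify the interactions for all $N$ (Theorem 1) and prove that the CW of Ref. [5] is stable in the uniform norm (Theorem 2). Our main result is a necessary and sufficient condition for the stability of the $N$-th iterated solution (Theorem 3). It confirms the stability of the AD soliton and establishes that of the MH soliton. It also shows that one of the two families of combined solitons is unstable.

Several ideas are borrowed. Transferring stability through a Miura or Bäcklund map goes back to Ref. [13]. The use of a diagonal Green's function follows the self-adjoint theory [14]. Cross products of adjoint eigenfunctions, and the resonant decay of a soliton, are familiar from the three-wave interaction [15].

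*N-th iterated solutions via the Darboux transformation.* — Put

$$
u=\rho\,e^{i(\frac{t}{6\varepsilon}-\frac{z}{108\varepsilon^2}+\phi)}q(x,\tau),\qquad x=\sqrt2\rho\Big(t-\frac{z}{12\varepsilon}\Big),\qquad \tau=2\sqrt2\rho^3\varepsilon z,
$$

and identify $q$ with the real vector $(\operatorname{Re}q,\operatorname{Im}q)^T$. The CW becomes $q=1$, and Eq. (1) becomes

$$
q_\tau+q_{xxx}+3|q|^2q_x+3(q\cdot q_x)q=0. \tag{2}
$$

All solutions below are smooth. At each end of the $x$-axis they approach $1$ or $-1$ faster than any power, with all derivatives and locally uniformly in $\tau$.

The Lax pair is $y_x=Uy$, $y_\tau=Vy$, where

$$
\begin{gathered}
U=\lambda J+Q,\qquad J=\operatorname{diag}(1,-1,-1),\qquad Q=\begin{pmatrix}0&q^T\\-q&0\end{pmatrix},\\
V=-4\lambda^3J-4\lambda^2Q+2\lambda J(Q^2-Q_x)-Q_{xx}+2Q^3+[Q_x,Q].
\end{gathered}
$$

Since $U(-\lambda)=-U(\lambda)^T$ and $V(-\lambda)=-V(\lambda)^T$, the dot product of a solution at $\lambda$ with a solution at $-\lambda$ is constant. Dot products are bilinear throughout.

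Let $y\ne0$ be a real solution at a real $\lambda_1\neq0$, and write $n=y/|y|=(n_1,n_\perp)$. One step of the DT [6,16] is

$$
D(\lambda)=I-\frac{2\lambda_1}{\lambda+\lambda_1}nn^T,\qquad \tilde q=q+4\lambda_1n_1n_\perp . \tag{3}
$$

Here $\tilde q$ solves Eq. (2), and $D$ maps Lax solutions for $q$ to Lax solutions for $\tilde q$. Direct computation gives three properties.

- $D(-\lambda)^TD(\lambda)=I$.
- The vector $y/|y|^2$ is a solution for $\tilde q$ at $-\lambda_1$, and the step made with it restores $q$.
- Two successive steps at $-\lambda_1$, made with solutions spanning the plane $y^\perp$, give $\frac{\lambda+\lambda_1}{\lambda-\lambda_1}D(\lambda)$ and hence the same $\tilde q$.

Write $\lambda=\frac12(k+k^{-1})$ and $\chi=\frac12(k-k^{-1})$ with $|k|>1$. Set

$$
w_\sigma(p)=(p,-\sigma,0)^T,\qquad \vartheta(p)=p\,[x-(p^2+3)\tau].
$$

On the background $q=\sigma=\pm1$ the general Lax solution is

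$$
y=e^{-\lambda(x-4\lambda^2\tau)}\left[A^+w_\sigma(k)+A^-w_\sigma(k^{-1})+A^0e_3\right],\qquad A^\pm=c^\pm e^{\vartheta(k^{\pm1})},\quad A^0=c^0. \tag{4}
$$

Its three terms have the growth rates $\chi,-\chi,-\lambda$ in $x$. For real $k$, the rate $-\chi$ always lies between the other two.

Take real $k_1,\dots,k_N$ with distinct moduli $|k_j|>1$, and real vectors $c_j=(c_j^+,c_j^-,c_j^0)$ with at least two nonzero entries each. Let $y_j$ be the corresponding solutions (4) with $\sigma=1$. Apply (3) successively, multiplying the remaining vectors by $D(\lambda_j)$ after each step. These matrices are invertible, so the result is regular:

$$
q_N(x,\tau;c)=1+F\big(\lambda_1,\dots,\lambda_N;\ y_1/|y_1|,\dots,y_N/|y_N|\big). \tag{5}
$$

The function $F$ is smooth, and by the permutability theorem [16] it does not depend on the order of the steps. For another seed, the same formula holds with $1$ replaced by that seed.

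The iteration of Ref. [5] uses the planes $y_j^\perp$, so its soliton solutions are the $q_N$. Its spectral parameters are $-\sqrt2\rho\lambda_j$, and its three numbers $\mu_j^{(i)}$ are the entries of $c_j$ up to nonzero factors.

*Anti-dark, Mexican-hat and combined solitons.* — If $c^0=0$, Eqs. (3) and (4) give

$$
q=-\sigma\Big[1+\frac{2s\chi^2}{|\lambda|\cosh\zeta+s}\Big],\qquad e^\zeta=\Big|\frac{kA^+}{A^-}\Big|,\quad s=\operatorname{sgn}(A^+A^-). \tag{6}
$$

This is the AD soliton for $s=1$ and the MH soliton for $s=-1$. Its speed is $k^2+k^{-2}+4$.

If $c^-=0$, put $(p,A)=(k,A^+)$. If $c^+=0$, put $(p,A)=(k^{-1},A^-)$. In both cases we obtain the combined soliton

$$
q=-\sigma\tanh\zeta+is\sqrt{1+p^2}\operatorname{sech}\zeta,\qquad e^\zeta=\sqrt{1+p^2}\,\Big|\frac{A}{A^0}\Big|,\quad s=\operatorname{sgn}(AA^0). \tag{7}
$$

It has speed $p^2+3$ and power $|q|^2=1+p^2\operatorname{sech}^2\zeta$, and it reverses the sign of the background. We call it *wide* if $|p|<1$ and *narrow* if $|p|>1$. Thus it is narrow exactly when its peak power exceeds twice the background power.

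*Elastic and resonant interactions for arbitrary N.* — A soliton lies where two terms of (4) balance and dominate the third. Comparing the exponents gives the following table.

| Coefficients | Incoming ($\tau\to-\infty$) | Outgoing ($\tau\to+\infty$) |
|---|---|---|
| $c^0=0$ | AD or MH | AD or MH |
| $c^+=0$ | wide | wide |
| $c^-=0$ | narrow | narrow |
| all nonzero, $k>0$ (fission) | narrow | wide, and AD or MH |
| all nonzero, $k<0$ (fusion) | wide, and AD or MH | narrow |

Fix a ray $x=v\tau$, with $\tau\to+\infty$ or $\tau\to-\infty$. Let $\mathcal I$ be the set of indices $i$ for which a single term $w_1(p_i)$, with $p_i=k_i^{\pm1}$, dominates $y_i$ along the ray.

**Theorem 1.** *The asymptotic solitons of $q_N$ are those listed in the table for its $N$ steps. With $N_+$ fissions and $N_-$ fusions, there are $N+N_-$ incoming and $N+N_+$ outgoing solitons. More precisely:*

*(i) If $v$ is not a soliton speed, then $q_N\to(-1)^{|\mathcal I|}$ along the ray.*

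*(ii) If $v$ is the speed of exactly one soliton, which comes from step $j$, then near the ray $q_N$ converges exponentially to (6) or (7). Here $\sigma=(-1)^{|\mathcal I|}$ and*

$$
A^\pm=c_j^\pm e^{\vartheta(k_j^{\pm1})}\prod_{i\in\mathcal I}\frac{k_j^{\pm1}-p_i}{k_j^{\pm1}+p_i},\qquad A^0=c_j^0\prod_{i\notin\mathcal I,\ i\ne j}\frac{\lambda_j-\lambda_i}{\lambda_j+\lambda_i}. \tag{8}
$$

*(iii) Let $c_j^0=0$, and suppose that no other soliton shares the speed of soliton $j$. Then it changes from AD to MH, or from MH to AD, if and only if the number of indices $i$ with $|k_i|<|k_j|$ and $c_i^0\ne0$ is odd.*

*Proof.* Near the ray, each direction $y_i/|y_i|$ with a single dominant term converges exponentially to a constant. As $F$ is smooth, we may replace it by that constant and perform step $j$ last.

By (3), a step with direction $w_\sigma(p_i)$ reverses $\sigma$, and a step with direction $e_3$ preserves $\sigma$. They act, respectively, by

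$$
\begin{aligned}
&Dw_\sigma(p)=\frac{p-p_i}{p+p_i}\,w_{-\sigma}(p),&&De_3=e_3;\\
&Dw_\sigma(p)=w_\sigma(p),&&De_3=\frac{\lambda-\lambda_i}{\lambda+\lambda_i}\,e_3,
\end{aligned} \tag{9}
$$

where $p=k^{\pm1}$. This proves (i) and (ii).

In (8), an index $i\in\mathcal I$ contributes to $A^+A^-$ the sign of $(k_j^2-p_i^2)(k_j^{-2}-p_i^2)$. This is negative exactly when $|k_i|<|k_j|$. In that case soliton $j$ is faster than all the solitons of step $i$, so it passes from their left to their right. Hence $i$ enters or leaves $\mathcal I$ exactly when $c_i^0\neq0$. This proves (iii). ∎

*Stability of the CW background.* — We measure perturbations by

$$
\|v\|_X=\sum_{j=0}^4\int_{\mathbb R}(1+x^2)\,|\partial_x^jv|\,dx .
$$

Constants in $O(\cdot)$ are independent of the perturbation and of $(x,\tau)$, unless stated otherwise. A subscript $0$ refers to $q=1$.

**Theorem 2.** *Let $q(\cdot,0)-1$ be a Schwartz function with sufficiently small norm $\delta=\|q(\cdot,0)-1\|_X$. Then the solution exists for all $\tau\in\mathbb R$, and*

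$$
\sup_{x,\tau}\big(|q-1|+|q_x|+|q_{xx}|\big)\le C\delta. \tag{10}
$$

*Moreover, fix a compact set of real $\lambda$ with $|\lambda|>1$. For small $\delta$ and $\lambda$ in this set, the Lax pair has three real solutions whose directions are within $O(\delta)$ of $w_1(k)$, $w_1(k^{-1})$ and $e_3$, respectively, for all $(x,\tau)$.*

*Proof.* In Eq. (2), $q_x$ is multiplied by the symmetric matrix $3|q|^2I+3qq^T$. The energy method [17] therefore applies as for a scalar equation. Solutions are unique, and a local solution exists. Its Sobolev norms stay finite as long as $q$ and $q_x$ are bounded. The weighted energy identities, in which one power of the weight costs one derivative, propagate the rapid decay. It thus suffices to prove the estimates on the interval of existence.

**Step 1: Jost functions.** Let $\Omega=\{\operatorname{Re}\lambda>0\}\setminus(0,1]$, and put

$$
\theta_1=\chi[x-(4\lambda^2+2)\tau],\qquad\theta_3=-\lambda(x-4\lambda^2\tau).
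$$

Let $e^{\theta_1}f$ and $e^{\theta_3}g$ be the Lax solutions at $\lambda$, and $e^{-\theta_1}\tilde f$ and $e^{-\theta_3}\tilde g$ those at $-\lambda$, such that

$$
f\to(1,-k^{-1},0)^T,\quad \tilde g\to e_3\quad(x\to-\infty),\qquad \tilde f\to(1,k^{-1},0)^T,\quad g\to e_3\quad(x\to+\infty).
$$

In $\Omega$ we have $0<\operatorname{Re}\chi<\operatorname{Re}\lambda$. So these functions solve Volterra equations whose kernels are $O(1+|x-x'|)$, uniformly in $\lambda$. They are analytic in $\Omega$, continuous up to its boundary, and conjugated by $\lambda\mapsto\bar\lambda$. The functions $g$ and $\tilde g$ are also analytic across $(0,1]$.

We have $f\cdot\tilde g=\tilde f\cdot g=0$. The products $a=f\cdot\tilde f$ and $d=g\cdot\tilde g$ are independent of $(x,\tau)$. On the cut $(0,1)$, so is the modulus of $b=\bar f\cdot\tilde f$. At $x=\tau=0$ the Volterra equations show that the four functions differ from their limits by $O(\delta)$. Hence

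$$
a=1-k^{-2}+O(\delta),\qquad d=1+O(\delta),\qquad |b|=O(\delta). \tag{11}
$$

Near $\chi=0$ the $\chi$-derivatives of the kernels are $O((1+|x-x'|)^2)$, which the weight in $X$ absorbs. So the estimate for $a$ may be differentiated, and $\operatorname{Re}\,da/d\chi\ge1$ on a fixed half-disc about $\chi=0$ in $\operatorname{Re}\chi\ge0$.

It follows that $a$ has at most one zero in the closure of $\Omega$. This zero is real by symmetry, and it lies at some $\chi_*=O(\delta)$. Also $|\chi/a|$ is bounded as $\chi\to0$, for each given solution $q$.

Put $h=\tilde f\times\tilde g$ and $\tilde h=g\times f$. Then $e^{-\theta_1}h$ is a Lax solution at $\lambda$, and $e^{\theta_1}\tilde h$ is one at $-\lambda$. The triple product formulas give

$$
f\times h=-a\tilde g,\qquad h\times g=-d\tilde f,\qquad h\cdot\tilde h=-ad.
$$

Thus $P_1=f\tilde f^T/a$, $P_2=-h\tilde h^T/(ad)$ and $P_3=g\tilde g^T/d$ are complementary projections. For $\lambda\in\Omega$ define

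$$
G(\lambda)=\frac{fh^T+hf^T}{a},\qquad G(-\lambda)=-\frac{\tilde f\tilde h^T+\tilde h\tilde f^T}{a},\qquad g(-\lambda)=\tilde g,\qquad P_1(-\lambda)=P_1(\lambda)^T.
$$

Let $[g]$ be the matrix of $e\mapsto g\times e$. The formulas above yield

$$
G(\lambda)\tilde g=0,\qquad G(\lambda)G(-\lambda)=dI-g\tilde g^T,\qquad G(\lambda)[g]=d(P_2-P_1). \tag{12}
$$

Extend $\chi$ as an odd function of $\lambda$. For the CW,

$$
\chi G_0=\Pi+\lambda G_\infty,\qquad \Pi=\operatorname{diag}(1,1,0),\qquad G_\infty=-(e_1e_2^T+e_2e_1^T).
$$

**Step 2: the imaginary axis.** Here $U$ and $V$ are anti-Hermitian. Let $\Psi_0$ be the unitary matrix of the three normalized terms of (4). The Jost matrices are $\Psi^\pm=W^\pm\Psi_0$, with $W^\pm\in SU(3)$ and $W^\pm\to I$ as $x\to\pm\infty$. They satisfy $\Psi^-=\Psi^+S$, where $S$ is independent of $(x,\tau)$. We claim that

$$
|S-I|\le\frac{C\delta}{1+|\lambda|},\qquad |S_{21}|+|S_{31}|\le\frac{C\delta}{(1+|\lambda|)^4}. \tag{13}
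$$

For bounded $\lambda$ this is Gronwall's inequality at $\tau=0$. For large $\lambda$, conjugate by the eigenvector matrix of $U_0$, which can be taken as $I+O(1/\lambda)$. In blocks of sizes $1$ and $2$, the $x$-equation becomes

$$
Y_x=(\Lambda+R_d+R_o)Y,\qquad \Lambda=\operatorname{diag}(\chi,-\chi,-\lambda).
$$

The block-diagonal part $R_d$ is $O(|q-1|/|\lambda|)$, and the off-diagonal part $R_o$ is $O(|q-1|)$.

Substitute $Y=(I+T)Z$, where $T$ is off-diagonal and $[\Lambda,T]=-R_o$. Then $T=O(|R_o|/|\lambda|)$, and $T$ vanishes at $x=\pm\infty$. The substitution keeps $R_d$ of order $\delta/|\lambda|$ in $L^1$, and gains a factor $1/\lambda$ in $R_o$ at the cost of one derivative. Four such substitutions give (13).

The same substitutions apply at any fixed $\tau$ and for complex $\lambda$. They show that $f,\tilde f\to e_1$ and $g,\tilde g\to e_3$ as $\lambda\to\infty$, uniformly in $\operatorname{Re}\lambda\ge0$. They also show that $P_1$ has an asymptotic expansion in $1/\lambda$ there.

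The boundary values from the right are

$$
f=W^-f_0,\qquad g=W^+e_3,\qquad \tilde f=\overline{W^+}\tilde f_0,\qquad \tilde g=\overline{W^-}e_3,
$$

and $|W^+-W^-|=|S-I|$. For $W\in SU(3)$ one has $\overline We\times\overline We'=W(e\times e')$. Therefore both boundary values of $G$ equal $W^+G_0(W^+)^T+O(|S-I|)$. The two boundary values of $g$ are $W^\pm e_3$. Those of $P_1$ are $\Psi_1^-(\Psi_1^+)^*/S_{11}$ and its adjoint, where the subscript denotes the first column.

Consequently, on the imaginary axis:

- $G$ is uniformly bounded;
- the jumps of $G$ and $g$ are $O(\delta/(1+|\lambda|))$;
- the jump of $P_1$ is $O(\delta/(1+|\lambda|)^4)$.

**Step 3: positivity on the real axis.** On the upper side of $(0,1)$, write $\chi=i\kappa$ with $\kappa>0$. The vectors $g$ and $\tilde g$ are real there. The products $f\times\bar f$ and $\tilde f\times\overline{\tilde f}$ solve the equations of $\tilde g$ and $g$, respectively. Their limits give

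$$
f\times\bar f=-2\chi\tilde g,\qquad \tilde f\times\overline{\tilde f}=2\chi g .
$$

Hence $h\times\bar h=2\chi d\,\tilde g$. Also $h\times\bar f=b\tilde g$ and $f\times h=-a\tilde g$. Expanding $h$ in the basis $f,\bar f$ of $\tilde g^\perp$, we find

$$
h=\frac{a\bar f-bf}{2\chi},\qquad |a|^2-|b|^2=4\kappa^2d .
$$

For a real vector $e$ it follows that

$$
e^TGe=\frac{|e\cdot f|^2(1+\omega)}{i\kappa}\qquad\text{for some }\omega\text{ with }|\omega|=|b/a|<1.
$$

Now

$$
\frac{|\operatorname{Im}\omega|}{1+\operatorname{Re}\omega}\le\frac{|\omega|}{\sqrt{1-|\omega|^2}}=\frac{|b|}{2\kappa\sqrt d}.
$$

With (11), this gives the key inequalities

$$
-\operatorname{Im}e^TGe\ge0,\qquad |\operatorname{Im}(\chi\,e^TGe)|\le C\delta\,(-\operatorname{Im}e^TGe). \tag{14}
$$

They hold up to the branch point, although $|b/a|$ need not be small there.

If $a$ vanishes at some $\chi_*>0$, then $h=\beta f$ there, with $\beta$ real and nowhere zero. At $x=\tau=0$ both vectors are close to $(1,-1,0)^T$, so $\beta>0$ for all $(x,\tau)$. Since $da/d\lambda>0$, the residue $2\beta ff^T/(da/d\lambda)$ of $G$ is nonnegative. The residue of $\chi G$ is $\chi_*=O(\delta)$ times this matrix.

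The reflection $(x,\tau,y)\mapsto(-x,-\tau,Jy)$ turns $G(-\lambda)$ into $-JG(\lambda)J$. So the same conclusions hold on the negative real axis.

**Step 4: Cauchy representations.** Fix $(x,\tau)$. The singularities of $G$ at $\lambda=\pm1$ are integrable, by Step 1. Hence

$$
g=e_3+\mathcal C_g,\qquad G=G_\infty+\int\frac{d\mu(s)}{\lambda-s}+\mathcal C_G . \tag{15}
$$

Here $\mathcal C_g$ and $\mathcal C_G$ are the Cauchy integrals of the jumps on the imaginary axis. By Step 3, $\mu$ is a nonnegative matrix measure supported in $|s|\le1+O(\delta^2)$.

On the segment $i[1,2]$, the function $G$ is bounded and the boundary values of $\mathcal C_G$ are $O(\delta)$ in $L^2$. On that segment,

$$
-\operatorname{Im}\operatorname{tr}\int\frac{d\mu(s)}{iy-s}=\int\frac{y\,\operatorname{tr}d\mu(s)}{y^2+s^2}\ge c\operatorname{tr}\mu(\mathbb R)
$$

with a fixed $c>0$. Thus $\operatorname{tr}\mu(\mathbb R)\le C$, uniformly in $(x,\tau)$.

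Next consider $\chi G-\lambda G_\infty$, which is $o(\lambda)$ at infinity. Its jump on the imaginary axis is $O(\delta)$. By Step 3, its jumps and residues on the real axis have total variation $O(\delta\operatorname{tr}\mu(\mathbb R))=O(\delta)$.

Apply the Cauchy formula with a subtraction at $\lambda=2$. On any fixed closed annulus in $|\lambda|>1$ we get, for small $\delta$,

$$
\chi G=B+\lambda G_\infty+O(\delta L),\qquad g=e_3+O(\delta L),\qquad L=1+\big|\log|\operatorname{Re}\lambda|\big|. \tag{16}
$$

The matrix $B=\sqrt3\,G(2)-2G_\infty$ is real, symmetric and continuous in $(x,\tau)$.

Insert (16) into the first two identities of (12) at $\lambda=2$, and take the symmetric part of the second. This gives

$$
Be_3=O(\delta(1+|B|)),\qquad B^2=\Pi+O(\delta(1+|B|)).
$$

So $B$ is bounded, its last row and column are $O(\delta)$, and its upper $2\times2$ block has eigenvalues $\pm1+O(\delta)$. At $x=\tau=0$ we have $B=\Pi+O(\delta)$. By continuity both eigenvalues remain positive, and therefore $B=\Pi+O(\delta)$ everywhere.

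By (12), $2dP_1=dI-g\tilde g^T-G[g]$. Hence, on the annulus,

$$
P_j=P_{j,0}+O(\delta L^2),\qquad j=1,2,3. \tag{17}
$$

For real $\lambda>1$, the ranges of these projections are spanned by Lax solutions at $\lambda$, and those of their transposes by Lax solutions at $-\lambda$. This proves the last assertion of the theorem.

**Step 5: recovery of $q$.** The equations $\partial_xP_1=[U,P_1]$ and $P_1^2=P_1$ determine the expansion

$$
P_1\sim e_1e_1^T+\sum_{j\ge1}\pi_j\lambda^{-j},
$$

which is therefore the same in both half-planes. They give $\pi_1=Q/2$. The off-diagonal part of $\pi_{j+1}$ is $2^{-j-1}J^j\partial_x^jQ$ plus a polynomial in lower derivatives.

Apply Cauchy's theorem in $|\lambda|>3$, using (17) and Step 2. Since $L^2$ is integrable on the circle, for $j=0,1,2$ we obtain

$$
|\pi_{j+1}-\pi_{j+1,0}|\le C\oint_{|\lambda|=3}|P_1-P_{1,0}|\,|d\lambda|+C\delta\int_3^\infty s^{j-4}ds\le C\delta .
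$$

This bounds $q-1$, $q_x$ and $q_{xx}$ in turn. Thus (10) holds, and the solution is global. ∎

*Stable and unstable N-th iterated solutions.* — A perturbation changes the soliton speeds slightly, so the positions must be allowed to drift.

We call $q_N$ *stable* if for every $\eta>0$ there is $\delta>0$ with the following property. Whenever $q(\cdot,0)-q_N(\cdot,0;c)$ is a Schwartz function of $X$-norm at most $\delta$, the solution exists for all $\tau\ge0$ and

$$
\sup_x|q(x,\tau)-q_N(x,\tau;c'(\tau))|\le\eta\qquad(\tau\ge0). \tag{18}
$$

Here $c'(\tau)$ is obtained by multiplying each entry of $c$ by a factor $e^{\xi}$ with $|\xi|\le\eta(1+\tau)$. Such factors only translate the solitons.

**Theorem 3.** *The solution $q_N$ is stable if and only if it has no outgoing narrow soliton, that is, no step with $c_j^-=0$ and no fusion. In the stable case, (18) holds with $\eta=C\delta$ for all small $\delta$, where $C$ depends only on $q_N$.*

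We need some preparation. Call a step *simple* if $c^0=0$ or $c^+=0$, so that its two growth rates are neighbours.

By the properties listed after (3), a fission or fusion $(k,c)$ can be replaced by a *pair* of simple steps at $-k$. Their vectors $y'$ and $y''$ have the coefficients

$$
c'=(c^-,\ k^2c^+,\ 0),\qquad c''=(0,\ c^0,\ (k^{-2}-1)c^-). \tag{19}
$$

The first step of the pair annihilates only the direction $y'$. Hence $F$ remains smooth, also under small independent changes of the two spectral parameters, as long as $y'$ and $y''$ are not parallel.

These two vectors can be nearly parallel only if both are close to the direction $w_1(-k^{-1})$. For a fission, this requires

$$
x-(k^2+k^{-2}+4)\tau\gg1\qquad\text{and}\qquad x-(k^{-2}+3)\tau\ll-1. \tag{20}
$$

This is impossible for $\tau\ge0$, so the angle is then bounded below. For a fusion, the angle is bounded below on each line $\tau=\text{const}$.

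For real $|\lambda|>1$, order the three growth rates as $\nu_1<\nu_2<\nu_3$. For a potential with limits $\pm1$ and $m=1,2$, define two spaces of solutions of $y_x=Uy$:

- $E_m^+$, of dimension $m$, consists of those that are $O(e^{\nu_mx})$ as $x\to+\infty$;
- $E_m^-$, of dimension $3-m$, consists of those that are $O(e^{\nu_{m+1}x})$ as $x\to-\infty$.

The vector of a simple step lies in exactly one of the planes $E_2^+$ and $E_1^-$.

**Lemma.** *Let $q^0$ be obtained from the CW at $\tau=0$ by $M$ simple steps $(\lambda_i,y_i^0)$, with distinct $|\lambda_i|$ except for pairs (19). Let $q-q^0$ be a Schwartz function of small $X$-norm $\delta$. Then $q$ is obtained by $M$ steps $(\lambda_i',y_i)$ from a seed $r$ such that $r-1$ is a Schwartz function and*

$$
\|r-1\|_X+|\lambda_i'-\lambda_i|+|y_i(0)-y_i^0(0)|\le C\delta .
$$

*Each $y_i$ lies in the plane $E_2^+$ or $E_1^-$ of $r$ corresponding to the one that contains $y_i^0$.*

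*Proof.* We first record how solutions depend on the data. In an affine chart about a limiting eigenvector, the direction of a solution satisfies a Riccati equation. The linear part of this equation has the nonzero eigenvalues $\nu_l-\nu_m$, and its other terms contain the decaying part of the potential.

Convolution with an exponential kernel is bounded on $X$, so the contraction principle applies on a far half-line. It shows that the spaces $E_m^\pm$ depend smoothly on $(q,\lambda)$. For solutions with a prescribed rate at that end, the deviation of the direction from its limit depends smoothly on the data in the half-line $X$-norm. The same argument with higher weights and derivatives shows that this deviation is rapidly decreasing.

We argue by induction on $M$, the case $M=0$ being trivial. Let $y$ be the vector actually used in the last step, that is, $y_M^0$ transformed by the earlier steps. Then $z^0=y/|y|^2$ is a solution for $q^0$ at $-\lambda_M$. For one $m\in\{1,2\}$, it has rate $\nu_m$ at $+\infty$ and rate $\nu_{m+1}$ at $-\infty$.

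Let $\mathcal E(\lambda,q)$ be the determinant, at $x=0$, of bases of $E_m^+$ and $E_m^-$ normalized by their asymptotics. We show that $\mathcal E(\cdot,q^0)$ has a simple zero at $-\lambda_M$.

As $x\to\pm\infty$, the product of the Darboux matrices multiplies the background solution of rate $\nu_l$ by a factor $t_l^\pm(\lambda)$, which is a product of the factors in (9). The determinant of this product is independent of $x$ and equals $\pm t_1^-t_2^-t_3^-$. Hence, up to a smooth nonzero factor,

$$
\mathcal E(\lambda,q^0)=\prod_{l\le m}\frac{t_l^-(\lambda)}{t_l^+(\lambda)} .
$$

By (9), the last step gives simple poles at $-\lambda_M$ to $t_m^+$ and $t_{m+1}^-$, and so contributes a simple zero. Its partner, if there is one, gives poles to $t_{m'}^+$ and $t_{m'+1}^-$ with $m'=3-m$. These cancel if $m=2$ and do not occur in the product if $m=1$. All other factors are regular and nonzero. So the zero is simple.

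The implicit function theorem now gives $\lambda_M'=\lambda_M+O(\delta)$ with $\mathcal E(-\lambda_M',q)=0$. One of the spaces $E_m^\pm$ is a line, and it then lies in the other. It is spanned by a solution $z$ with $z(0)=z^0(0)+O(\delta)$.

Apply to $q$ the step $(-\lambda_M',z)$, and call the result $q^{(1)}$. For an eigenvector, the increment in (3) does not depend on the spectral parameter. Therefore $q^{(1)}$ has the same limits as the unperturbed $(M-1)$-step potential, and it is $O(\delta)$-close to that potential in $X$. By induction, $q^{(1)}$ comes from a seed $r$.

The solution $z/|z|^2$ lies in the required plane for $q^{(1)}$ at $\lambda_M'$, and the step made with it gives back $q$. It remains to pull this solution back to the seed.

The product of the first $M-1$ Darboux matrices at $\lambda_M'$ is bounded in $x$. So it maps the plane for $r$ into the plane for $q^{(1)}$. At $\delta=0$ its kernel is at most the line of the partner vector, which lies outside the plane. For small $\delta$, the map between the two planes is therefore invertible, with Lipschitz dependence on the data. We take $y_M$ to be the preimage of $z/|z|^2$. ∎

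*Proof of Theorem 3.* **Stability.** Suppose that there is no outgoing narrow soliton. Replace each fission by its pair, so that all steps are simple, and apply the Lemma to $q(\cdot,0)$. By Theorem 2 the seed evolves globally and satisfies (10). Extend each $y_i$ in $\tau$ by the Lax pair.

The plane containing $y_i$ is spanned by two of the three solutions in Theorem 2. So $y_i=\psi+\psi'$, where the directions of $\psi$ and $\psi'$ stay within $O(\delta)$ of two fixed common eigenvectors of $U_0$ and $V_0$. By (10), $U-U_0$ and $V-V_0$ are $O(\delta)$. Hence $\Phi=\log(|\psi'|/|\psi|)$ satisfies

$$
\Phi_x=\kappa_i+O(\delta),\qquad \Phi_\tau=-\kappa_iv_i+O(\delta).
$$

Here $\kappa_i\ne0$ is the difference of the two unperturbed rates, and $v_i$ is the unperturbed speed. Also $\Phi(0,0)$ is within $O(\delta)$ of its unperturbed value.

Thus $\Phi(\cdot,\tau)$ has a unique zero $x_i(\tau)$. It is displaced from the unperturbed zero by some $\xi_i(\tau)=O(\delta(1+\tau))$, and

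$$
\Phi=\kappa_i\,(x-x_i(\tau))\,(1+O(\delta)).
$$

Up to an error $O(\delta)$, the direction of $y_i$ is a fixed function of $\Phi$ with derivative $O(e^{-|\Phi|})$. Therefore, uniformly in $x$ and $\tau\geq0$,

$$
\frac{y_i}{|y_i|}(x,\tau)=\frac{y_i^0}{|y_i^0|}\big(x-\xi_i(\tau),\tau\big)+O(\delta). \tag{21}
$$

The two speeds in (20) differ by a fixed positive amount. For small $\delta$, the shifts $\xi_i$ therefore keep the vectors of each pair uniformly nonparallel for $\tau\ge0$.

The $M$-step transform of the seed is thus defined for all $\tau\ge0$. It solves Eq. (2), and it decays to its limits by the half-line argument in the Lemma. By uniqueness, it is the solution $q$.

Now insert (10) and (21) into the smooth function $F$. By (4) and (19), the shifts amount to multiplying the entries of $c$ by factors $e^{O(\delta(1+\tau))}$. This proves (18) with $\eta=C\delta$.

**Instability.** Suppose that step $j$ has an outgoing narrow soliton. We construct nearby exact solutions in which it is absent.

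If $c_j^-=0$, first give $c_j^-$ a small nonzero value. The added term has the middle growth rate, so it is relatively exponentially small at both ends. The change of $q_N(\cdot,0)$ is therefore small in $X$. For $k_j>0$ the step has now become a fission.

In the remaining cases the step is a fusion. Write it as the pair (19), and change the spectral parameter of $y''$ slightly. At $\tau=0$ the two vectors are uniformly nonparallel, so this change is again small in $X$. The result is an $(N+1)$-th iterated solution, in which the pair gives one AD or MH soliton and one wide soliton.

We have obtained exact solutions $\hat q$, arbitrarily close to $q_N$ at $\tau=0$. In them, the outgoing combined soliton of speed $k_j^2+3>4$ is replaced by one of speed less than $4$. The speeds of all other outgoing combined solitons are unchanged, and so is the limit at $x=+\infty$.

Fix $v\in(4,k_j^2+3)$ different from all soliton speeds. By Theorem 1(i), $\hat q$ and $q_N$ tend to opposite values $\pm1$ along $x=v\tau$ as $\tau\to+\infty$. For small $\eta$, the factors allowed in $c'(\tau)$ do not change the dominant terms along this ray. Hence the left side of (18) has lower limit at least $2$, and $q_N$ is unstable. ∎

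For a single narrow soliton with $k>1$, the decay is explicit. A term $c^-=s$ in (4) grows at the soliton centre like $s\exp[(k^2-k^{-2})\tau/k]$. At

$$
\tau\approx\frac{k\log(1/|s|)}{k^2-k^{-2}}
$$

the soliton splits into a wide soliton and an AD or MH soliton. The sign of $s$ selects between AD and MH.

*Conclusion.* — In this letter, we have determined which $N$-th iterated soliton solutions of the SSE on the CW of Ref. [5] are stable. AD, MH and wide combined solitons are stable over infinite distance, as is every solution built from them and from fissions. A solution with an outgoing combined soliton of peak power above $2\rho^2$ is unstable, and this includes every fusion. Of the two resonant Y-junctions, only the splitting one therefore persists under small disturbances. We have also found all asymptotic solitons, their phase shifts when the speeds are distinct, and the rule for AD–MH conversion.

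The stability is in the uniform norm and for smooth localized perturbations. We do not claim an $L^2$ bound or the decay of the radiation. The borderline $|k|=1$, coinciding $|k_j|$, and noise that extends over the whole line are not covered.
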